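\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,a4wide}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rn}{\R^n}
\newcommand{\cq}{\mathcal{Q}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\nrm}[2]{\|\,#1\,|#2\|}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Traces on Rough Cylinders]{Mixed-Norm Lizorkin--Triebel Spaces --- Traces on the Parabolic Boundary of Rough Cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

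\begin{abstract}
We determine the joint range of the initial and lateral traces of anisotropic Lizorkin--Triebel spaces with mixed norms over a cylinder. The boundary of the base need only be Ahlfors regular, and all finite positive integral exponents are admitted. The data are tied together at the corner by one family of integral conditions, valid also at the critical values of the smoothness. A counterexample shows that the number of lateral derivatives used in these conditions is optimal. As an application, necessary and sufficient conditions are obtained for solvability of the heat equation in these spaces over smooth cylinders.
\end{abstract}

\maketitle

\section{Introduction}
This article continues the study by Johnsen, Munch Hansen and Sickel \cite{JHS15} of traces of the spaces $\overline F^{s,\vec a}_{\vec p,q}(\Omega\times I)$. We take $\vec a=(1,\dots,1,a)$, $\vec p=(p,\dots,p,r)$ and $I=\,]0,1[\,$, to which their setting reduces by rescaling. For a $C^\infty$-domain $\Omega\subset\Rn$ with compact boundary $\Gamma$ they proved that each of the traces
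\begin{equation}\label{old}
 r_0\colon \overline F^{s,\vec a}_{\vec p,q}(\Omega\times I)\to \overline B^{s-a/r}_{p,r}(\Omega),\qquad
 \gamma\colon \overline F^{s,\vec a}_{\vec p,q}(\Omega\times I)\to \overline F^{s-1/p,a''}_{p'',p}(\Gamma\times I)
\end{equation}
is a bounded surjection. Here $s>a/r$, respectively $s>1/p$, with larger bounds if some exponent is below $1$. They also gave necessary compatibility conditions for the heat equation, and indicated a first step towards sufficiency.

In a parabolic problem both traces are prescribed at once, so it is their \emph{joint} range that matters. For $p=r>1$ and smooth $\Gamma$ this is classical, and an integral condition appears at the critical values of $s$; see Grisvard \cite{Gri67}, Grubb and Solonnikov \cite{GS90} and Grubb \cite{Gru95}. For $p\ne r$ in $]1,\infty[\,$, Denk, Hieber and Pr\"uss \cite{DHP07} and Lindemulder \cite{Lin20} express compatibility by equality of traces at the corner. Denk and Roodenburg \cite{DR25} recently treated weighted spaces over domains with a H\"older continuous normal; their theorem on the heat equation excludes the critical value. Chen, Liang and Tsai \cite{CLT26} reached $p=1$ and $r=1$ for the caloric extension to a half-space, without initial data. We know of no treatment of the critical values for $p\neq r$. Rough boundaries are well understood for isotropic, unmixed spaces; see Jonsson and Wallin \cite{JW84}, and also \cite{IV13,SV13}.

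We shall find the joint range without assuming any smoothness of $\Gamma$. We only suppose that $\Gamma$ is Ahlfors $d$-regular with measure $\mu$ and that $\Omega$ has positive density there, cf.\ \eqref{geo}. This covers bounded and special Lipschitz domains, as well as fractal ones like the snowflake. Set
\[
 \sigma=s-\frac{n-d}{p},\qquad r_lu=r_0\partial_t^lu,\qquad \gamma_Mu=(\gamma\partial_x^\alpha u)_{|\alpha|<M}.
\]
The first step is Theorem~\ref{lateral}: for $\sigma>M-1$ the range of $\gamma_M$ is a space $\FF^\sigma_M(\Gamma\times I)$, defined by local polynomial approximation and independent of $q$. This space and the Besov spaces $\BB^{s}_{p,r}$ below are the co-domains in \eqref{old} under the hypotheses of \cite{JHS15}. The main result, Theorem~\ref{main}, may be summarised as follows.

\begin{theorem*}
Let $0<p,r<\infty$, $0<q\le\infty$, $\sigma>M-1$ and $s>a(L-1)+a/r$. Suppose that
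\begin{equation}\label{abc}
 \text{\rm(a) } M>\sigma-\tfrac ar,\quad\text{or \rm(b) } d>n-1,\quad\text{or \rm(c) $\Omega$ is $C^\infty$ and $\Gamma$ is compact}.
\end{equation}
Then $h_l\in\BB^{s-al-a/r}_{p,r}(\Omega)$, $0\le l<L$, and $\varphi\in\FF^\sigma_M(\Gamma\times I)$ are the traces $r_lu$, $\gamma_Mu$ of one $u$ in $\overline F^{s,\vec a}_{\vec p,q}(\Omega\times I)$ if and only if
\begin{equation}\label{intro}
 \int_0^1\Big(t^{-n/a}\int_\Gamma\int_{\Omega\cap B(y,t^{1/a})}
 |D_t^l\varphi_\alpha(y,t)-D^\alpha h_l(x)|^p\,dx\,d\mu(y)\Big)^{r/p}\frac{dt}{t}<\infty
\end{equation}
whenever $|\alpha|<M$, $l<L$ and $|\alpha|+al\le\sigma-a/r$.
\end{theorem*}

Note that (a) always holds for the largest admissible $M$. So for the full set of traces there is no further hypothesis on $\Gamma$ and no exceptional value of $s$. When $|\alpha|+al<\sigma-a/r$, condition \eqref{intro} means that two traces at the corner agree. At critical values it cannot in general be so expressed, since the joint range need not be closed. Condition (a) is sharp: for $p,r\ge1$ and every $M\le\sigma-a/r$ the theorem fails for some $C^1$-domain, cf.\ Proposition~\ref{counter}.

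As an application, Theorem~\ref{heat} shows that the heat equation on a smooth bounded cylinder is uniquely solvable in $\overline F^{s,\vec a}_{\vec p,q}$ precisely when the data fulfil conditions of the form \eqref{intro}. This holds for all the parameters in \cite[Thm.~6.12]{JHS15}. For $p<1$ more conditions may be needed than those listed there.

Two limitations should be mentioned. The endpoints $\sigma=M-1$ and $s=a(L-1)+a/r$ are not treated. Moreover, on rough boundaries we obtain a formula for the quasi-norm of $\FF^\sigma_M$ in terms of best approximations only if $M>\sigma$ or $d>n-1$; \emph{linear} right-inverses require in addition lower bounds on $s$ when $\min(p,r)<1$.

\subsection*{Contents}
Section~\ref{prel} fixes the notation and gives a convergence criterion. The spaces on $\Gamma\times I$ are introduced in Section~\ref{rough}. Section~\ref{traces} treats the flat and the lateral boundary, then the corner, and finally the heat equation.

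\section{Preliminaries}\label{prel}
\subsection{Notation}
Throughout $n\ge2$, $0<a,p,r<\infty$ and $0<q\le\infty$. The set $\Omega\subset\Rn$ is open, and $\Gamma=\partial\Omega\neq\emptyset$ carries a Borel measure $\mu$ such that, for some $0<d<n$,
\begin{equation}\label{geo}
 \mu(B(y,\rho))\sim\rho^d,\qquad |\Omega\cap B(y,\rho)|\sim\rho^n\qquad(y\in\Gamma,\ 0<\rho\le1).
\end{equation}
We set $\kappa=n-d$, so that $\sigma=s-\kappa/p$. By Fubini's theorem,
\begin{equation}\label{fub}
 \rho^{-n}\int_\Gamma\int_{B(y,\rho)}|g(x)|^p\,dx\,d\mu(y)\le c\rho^{-\kappa}\nrm{g}{L_p(\Rn)}^p\qquad(0<\rho\le 1).
\end{equation}
For $z=(x,t)$ we write $|z|_a=|x|+|t|^{1/a}$. A multi-index $\beta=(\alpha,l)$ has the weight $\langle\beta\rangle=|\alpha|+al$, and $\partial^\alpha$ always acts in $x$. The space $L_{\vec p}$ is $L_r(dt;L_p)$, over $\Rn\times\R$ or $\Gamma\times\R$.

With $\ch$ denoting the Hardy--Littlewood maximal operator, $\ch_\tau g=(\ch|g|^\tau)^{1/\tau}$ is bounded on the unmixed space $L_p(\ell_q)$ for $\tau<\min(p,q)$, by the Fefferman--Stein inequality \cite{FS71}. We use tacitly that a small power of each Lebesgue or sequence quasi-norm is subadditive, and that convolution with $2^{-\eps|k|}$ is bounded on every $\ell_q$.

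\subsection{Lizorkin--Triebel Spaces with Mixed Norms}
Let $S_k=\Psi(2^{-k\vec a}D)$, $k\ge0$, be the partial sums of an anisotropic Littlewood--Paley decomposition as in \cite{JHS15}, and $\Phi_k=S_k-S_{k-1}$, $S_{-1}=0$. The space $F^s:=F^{s,\vec a}_{\vec p,q}(\R^{n+1})$ has the quasi-norm $\nrm{2^{ks}\Phi_ku}{L_{\vec p}(\ell_q)}$, and $\overline F^s$ denotes the space of restrictions to $\Omega\times I$. Recall that $\partial^\beta\colon F^s\to F^{s-\langle\beta\rangle}$ is bounded, and that $S_ku\to u$ in $F^{s'}$ for $s'<s$.

A sequence of functions $G_k\ge0$ will be called \emph{moderate} if, for fixed $c$ and $R$,
\[
 G_k(z')\le c\,G_k(z)(1+2^k|z-z'|_a)^R .
\]
The maximal functions $u_k^*(z)=\sup_{z'}|\Phi_ku(z')|(1+2^k|z-z'|_a)^{-R}$ form such a sequence. For large $R$ one has, cf.\ \cite[Sec.~3]{JS08} or \cite[Thm.~4.8]{JHS13},
\begin{equation}\label{peetre}
 |\partial^\beta\Phi_ku|\le c_\beta2^{k\langle\beta\rangle}u_k^*,\qquad
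 \nrm{2^{ks}u_k^*}{L_{\vec p}(\ell_q)}\le c\nrm{u}{F^s}.
\end{equation}
The same notation is used for functions on $\Rn$ with spectrum in $\{|\xi|\le2^{k+1}\}$, where the corresponding inequality holds in $L_p$. From \eqref{fub} we get
\begin{equation}\label{res}
 \nrm{u_k^*(\cdot,t)}{L_p(\Gamma)}\le c2^{k\kappa/p}\nrm{u_k^*(\cdot,t)}{L_p(\Rn)}.
\end{equation}

The next lemma is known from \cite{JS08} and \cite[Prop.~6.5]{JHS15}.

\begin{lemma}\label{time}
For $R>a/r$ and measurable functions $V_k$ on $\Rn$,
\[
 \nrm{2^{ka/r}V_k(x)(1+2^k|t|^{1/a})^{-R}}{L_{\vec p}(\ell_q)}\sim\nrm{V_k}{\ell_r(L_p)}.
\]
The same holds for numbers $V_k$, with $L_p$ omitted. In particular,
\begin{equation}\label{bk}
 b_k:=2^{k(s-a/r)}\nrm{u_k^*(\cdot,0)}{L_p(\Rn)}\quad\text{satisfies}\quad\nrm{b_k}{\ell_r}\le c\nrm{u}{F^s}.
\end{equation}
\end{lemma}

\begin{proof}
For $|t|\sim2^{-ia}$, $i\in\Z$, we have $2^{ka/r}(1+2^k|t|^{1/a})^{-R}\le c|t|^{-1/r}2^{-\eps|k-i|}$, and the reverse inequality holds for $k=i$. This settles the case of numbers for all $q$. The general case follows from $\ell_{\min(p,q)}(L_p)\subset L_p(\ell_q)\subset\ell_\infty(L_p)$. As $(u_k^*)$ is moderate, \eqref{peetre} then gives \eqref{bk}.
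\end{proof}

From now on $N$ is an integer with $N\min(1,a)>s+1$.

\begin{lemma}\label{crit}
Let $s>0$ and let $(G_k)$ be moderate. Suppose that $w_k\in C^N(\R^{n+1})$ satisfy
\begin{equation}\label{dom}
 |\partial^\beta w_k|\le c2^{k\langle\beta\rangle}G_k\quad(|\beta|\le N),\qquad |\Phi_iw_k|\le cG_k\quad(i<k).
\end{equation}
If $V=\nrm{2^{ks}G_k}{L_{\vec p}(\ell_q)}$ is finite, then $\sum w_k$ converges in $F^{s'}$ for $s'<s$, and $\nrm{\sum w_k}{F^s}\le cV$. The second condition in \eqref{dom} follows from the first if, for $k\ge1$, the spectrum of $w_k$ lies in $\{|\cdot|_a\ge c2^k\}$.
\end{lemma}

\begin{proof}
For $i\ge1$ all moments of the kernel of $\Phi_i$ vanish. So Taylor's formula gives $|\Phi_iw_k|\le c2^{-(i-k)(s+1)}G_k$ for $i\ge k$. Hence
$2^{is}|\Phi_iw_k|\le c2^{-|i-k|\min(1,s)}2^{ks}G_k$ for all $i,k$. This yields the estimate, and the convergence follows by applying it to the tails with $0<s'<s$. Under the spectral condition, $\Phi_iw_k=0$ unless $k-i\le c$.
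\end{proof}

\section{Function Spaces on Rough Boundaries}\label{rough}
\subsection{Cells and Sequences}
For $k\ge0$ let $Y_k$ be a maximal $2^{-k}$-separated subset of $\Gamma$, and divide $I$ into $\lceil2^{ka}\rceil$ equal intervals $J$. A \emph{cell} of level $k$ is a triple $Q=(k,y,J)$ with $y\in Y_k$; these form the set $\cq_k$. With $t_Q$ the midpoint of $J$, we write
\[
 z_Q=(y,t_Q),\qquad Q^*=B(y,4\cdot2^{-k})\times3J,\qquad
 |v|_Q=\max_{|\beta|\le N}2^{-k\langle\beta\rangle}\sup_{Q^*}|\partial^\beta v|.
\]
We fix $\theta_Q\in C_0^\infty(Q^*)$ with $|\theta_Q|_Q\le c_N$ for every $N$, such that $\sum_{Q\in\cq_k}\theta_Q=1$ in a neighbourhood of $\{\dist(x,\Gamma)\le2^{-k-1}\}\times\overline I$. For numbers $\lambda_Q\ge0$ let
\[
 \|\lambda\|_\sigma=\Big\|\Big(\sum_{Q=(k,y,J)}2^{k(\sigma p-d)}\lambda_Q^p\,1_J(t)\Big)^{1/p}\Big|L_r(I)\Big\|.
\]

Cells of levels $k,k'$ are said to be \emph{near} each other if $|z_Q-z_{Q'}|_a\le c_12^{-\min(k,k')}$, for a large fixed $c_1$. For $0<\vartheta\le1$, $h\in\Z$ and $Q\in\cq_k$ we set
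\begin{gather*}
 (A_h\lambda)_Q=\Big(2^{-h_+(d+a)}\sum_{Q'\in\cq_{k+h}\text{ near }Q}\lambda_{Q'}^\vartheta\Big)^{1/\vartheta},\\
 \sigma_\vartheta=d\Big(\frac1p-\frac1\vartheta\Big)_++a\Big(\frac1{\min(p,r)}-\frac1\vartheta\Big)_+ .
\end{gather*}

\begin{lemma}\label{avg}
For $h\le0$ one has $\|A_h\lambda\|_\sigma\le c2^{|h|\sigma}\|\lambda\|_\sigma$. For $h\ge0$ and $\eps>0$ one has $\|A_h\lambda\|_\sigma\le c_\eps2^{-h(\sigma-\sigma_\vartheta-\eps)}\|\lambda\|_\sigma$.
\end{lemma}

\begin{proof}
Let $\Lambda_k(t)=(2^{-kd}\sum_y\lambda_{(k,y,J)}^p)^{1/p}$ for $t\in J$, so that $\|\lambda\|_\sigma=\nrm{2^{k\sigma}\Lambda_k}{L_r(\ell_p)}$. Define $\Lambda_k'$ similarly from $A_h\lambda$. By the Fefferman--Stein inequality it suffices to show, for $\tau<\min(p,r,\vartheta)$, that
\[
 \Lambda_k'\le c\,2^{h_+d(1/p-1/\vartheta)_+}\,2^{h_+a(1/\tau-1/\vartheta)}\,\ch_\tau\Lambda_{k+h}.
\]
For $h\le0$ this is clear, since the sum defining $A_h$ has boundedly many terms and each point of $Y_{k+h}$ occurs for at most $c2^{|h|d}$ points of $Y_k$.

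For $h>0$ we have a $\vartheta$-mean over about $2^{hd}$ points, followed by one over about $2^{ha}$ intervals. At the cost of the two displayed factors they may be replaced by a $p$-mean and a $\tau$-mean, respectively. Minkowski's inequality in $\ell_{p/\tau}(Y_k)$ now gives the claim.
\end{proof}

The points of $B(y,2^{-k})$ within distance $\delta2^{-k}$ of $\Gamma$ occupy a volume of at most $c\delta^\kappa2^{-kn}$. Hence for each $y\in Y_k$ there is a ball $H_{k,y}\subset B(y,2^{-k})$ of radius $c_02^{-k}$ whose distance to $\Gamma$ is at least $c_02^{-k}$. These \emph{holes} have bounded overlap, even when $k$ varies. Their use for eliminating $q$ goes back to Frazier and Jawerth \cite{FJ90}.

\begin{lemma}\label{syn}
Let $\sigma>0$.

{\rm(i)} For $u\in F^s$ the numbers $\lambda_Q=u_k^*(z_Q)$, $Q\in\cq_k$, satisfy $\|\lambda\|_\sigma\le c\nrm{u}{F^s}$.

{\rm(ii)} Let $v_Q\in C_0^N(Q^*)$ and $\lambda_Q=|v_Q|_Q$, with $\|\lambda\|_\sigma<\infty$. There are functions $v_Q'$ supported in $H_{k,y}\times3J$, obtained from $v_Q$ by linear operators acting only in $x$, such that
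\[
 \ce(v_Q):=\sum_{k=0}^\infty\sum_{Q\in\cq_k}(v_Q-v_Q')
\]
converges in $F^{s'}$ for $s'<s$, and $\nrm{\ce(v_Q)}{F^s}\le c\|\lambda\|_\sigma$.
\end{lemma}

\begin{proof}
Note that $\sigma p-d=sp-n$. Since $u_k^*\ge c\lambda_Q$ on $H_{k,y}\times J$, part (i) follows from \eqref{peetre} and the bounded overlap.

For (ii), take $\tau<\min(p,r,q)$ and $R\ge2(n+a)/\tau$, and consider the moderate sequence
\[
 G_k(z)=\sup_{Q\in\cq_k}\lambda_Q(1+2^k|z-z_Q|_a)^{-R}.
\]
With $g_{k,y}=\ch_\tau(\sum_J\lambda_{(k,y,J)}1_J)$ we have $G_k(\cdot,t)\le c\ch_\tau(\sum_yg_{k,y}(t)1_{H_{k,y}})$. The Fefferman--Stein inequality in $x$, the bounded overlap, and the same inequality in $t$ give
\[
 \nrm{2^{ks}G_k}{L_{\vec p}(\ell_q)}\le c\Big\|\Big(\sum_{k,y}2^{k(sp-n)}g_{k,y}^p\Big)^{1/p}\Big|L_r\Big\|\le c\|\lambda\|_\sigma .
\]
Fix an integer $K\ge R$ and functions $\phi_\alpha\in C_0^\infty(B(0,c_0))$ biorthogonal to the monomials $x^\alpha$, $|\alpha|<K$. If $x_Q$ is the centre of $H_{k,y}$, set
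\[
 v_Q'(x,t)=\sum_{|\alpha|<K}\phi_\alpha(2^k(x-x_Q))\int\xi^\alpha v_Q(x_Q+2^{-k}\xi,t)\,d\xi .
\]
Then $w_k=\sum_{\cq_k}(v_Q-v_Q')$ fulfils the first part of \eqref{dom}. The $x$-moments of $v_Q-v'_Q$ of order $<K$ vanish. So for $i<k$, Taylor expansion of the kernel of $\Phi_i$ gives
\[
 |\Phi_iw_k(z)|\le c2^{-(k-i)K}\int\frac{2^{i(n+a)}G_k(z')\,dz'}{(1+2^i|z-z'|_a)^{R+n+a+1}}\le c2^{-(k-i)(K-R)}G_k(z).
\]
Thus Lemma~\ref{crit} applies.
\end{proof}

\subsection{Spaces of Jets}
Let $M\ge1$ be an integer with $\sigma>M-1$. Fix $\vartheta\in\,]0,1]$ such that
\begin{equation}\label{theta}
 \sigma-(M-1)>\sigma_\vartheta ;
\end{equation}
one may always take $\vartheta=\min(1,p,r)$. A \emph{jet} is a family $\varphi=(\varphi_\alpha)_{|\alpha|<M}$ of measurable functions on $\Gamma\times I$. A smooth function $v$ is identified with the jet $(\partial^\alpha v)$. For $Q\in\cq_k$ let
\[
 [\varphi]_Q=\sum_{|\alpha|<M}2^{-k|\alpha|}\Big(2^{k(d+a)}\int_{Q^*\cap(\Gamma\times I)}|\varphi_\alpha|^\vartheta\,d\mu\,dt\Big)^{1/\vartheta}.
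\]
Let $\cp$ be the span of the monomials $z^\beta$ with $\langle\beta\rangle\le\sigma$. Two cells are \emph{adjacent} if their levels differ by at most $1$ and $Q^*\cap Q'^*\ne\emptyset$.

The next definition is modelled on the isotropic ones in \cite{JW84}; for exponents $\vartheta<1$, compare \cite{HN07}.

\begin{definition}
A \emph{field} is a family of polynomials $P_Q\in\cp$ with $P_Q=0$ for $Q\in\cq_0$. Its errors with respect to a jet $\varphi$ are
\[
 e_Q=[\varphi-P_Q]_Q+\max_{Q'\text{ adjacent to }Q}|P_Q-P_{Q'}|_Q .
\]
The space $\FF^\sigma_M(\Gamma\times I)$ consists of the jets for which $\nrm{\varphi}{\FF^\sigma_M}:=\inf\|e\|_\sigma$ is finite, the infimum being over all fields.
\end{definition}

The second term in $e_Q$ can often be dropped, because of a known inequality of Remez type, cf.\ \cite{JW84,IV13}.

\begin{lemma}\label{remez}
Let $0<\tau<\infty$, and let $m<M$ or $d>n-1$. For polynomials $P$ on $\Rn$ of degree $\le m$, and $y\in\Gamma$, $0<\rho\le4$,
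\[
 \sup_{B(y,\rho)}|P|\le c\sum_{|\alpha|<M}\rho^{|\alpha|}\Big(\rho^{-d}\int_{B(y,\rho)}|\partial^\alpha P|^\tau d\mu\Big)^{1/\tau}.
\]
\end{lemma}

\begin{proof}
If $m<M$, expand $P$ at each point of $\Gamma\cap B(y,\rho)$ and take the mean. Let $d>n-1$, and suppose the inequality fails. Rescaling and compactness then give a polynomial $P\ne0$ and a probability measure carried by $\{P=0\}$, whose mass in any ball of radius $\delta$ is at most $c\delta^d$. This is impossible, as $\{P=0\}$ has Hausdorff dimension at most $n-1$.
\end{proof}

\begin{proposition}\label{best}
Let $M>\sigma$ or $d>n-1$. Set $E_Q=\inf_{P\in\cp}[\varphi-P]_Q$, except that $E_Q=[\varphi]_Q$ for $Q\in\cq_0$. Then $\nrm{\varphi}{\FF^\sigma_M}\sim\|E\|_\sigma$. If $\vartheta=1$, there is a field depending linearly on $\varphi$ with $\|e\|_\sigma\le c\|E\|_\sigma$.
\end{proposition}

\begin{proof}
Clearly $E\le e$ for every field. Lemma~\ref{remez}, integrated in $t$, gives $|P|_Q\le c[P]_Q$ on $\cp$. Take a field with $[\varphi-P_Q]_Q\le cE_Q$, and let $Q'$ be adjacent to $Q\in\cq_k$.

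There is a fixed $h_0$ such that, for $k\ge h_0$, some $Q''\in\cq_{k-h_0}$ has $Q''^*\supset Q^*\cup Q'^*$. Then
\[
 |P_Q-P_{Q''}|_Q\le c[P_Q-P_{Q''}]_Q\le c(E_Q+E_{Q''}),
\]
and likewise for $Q'$. For $k<h_0$ we use instead $|P_Q|_Q\le c[\varphi]_Q$ and its analogue for $Q'$; these are controlled by the near cells of level $0$. As $|\cdot|_Q\sim|\cdot|_{Q'}$ on $\cp$, we obtain $e\le c\sum_{h=-h_0}^1A_hE$, and Lemma~\ref{avg} applies.

For $\vartheta=1$ and $k\ge1$, let $P_Q$ be the orthogonal projection of $\varphi$ on $\cp$ for the $L_2$-version of $[\cdot]_Q$. The members of an orthonormal basis satisfy $|P|_Q\le c$. So the projection is defined on integrable jets and bounded for $[\cdot]_Q$, whence $[\varphi-P_Q]_Q\le cE_Q$.
\end{proof}

\section{Trace Operators}\label{traces}
For $u\in F^s$ the traces are defined by
\[
 r_0u=\sum_k\Phi_ku(\cdot,0)\quad\text{if }s>a/r,\qquad
 \gamma u=\sum_k\Phi_ku|_{\Gamma\times\R}\quad\text{if }\sigma>0.
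\]
By \eqref{bk} and \eqref{res} the series converge in $L_p(\Rn)$, respectively $L_{\vec p}(\Gamma\times\R)$, and define bounded operators. If $u$ is bounded and continuous, they give the ordinary restrictions. Since $S_ku\to u$ in $F^{s'}$ for $s'<s$, they agree with the traces in \cite{JHS15} under the hypotheses made there.

When $\min(p,r)<1$ the traces need not be locally integrable. We therefore let $D_t$ and $D_j$ denote limits, locally in measure, of difference quotients in $t$ and $x_j$, and $D^\alpha$, $D_t^l$ their iterates.

\begin{lemma}\label{local}
{\rm(i)} If $u=0$ in $\Omega\times I$, then $r_0u=0$ in $\Omega$ and $\gamma u=0$ on $\Gamma\times I$. Thus both traces are defined on $\overline F^s$.

{\rm(ii)} $D_jr_0u=r_0\partial_ju$ if $s-1>a/r$, and $D_t\gamma u=\gamma\partial_tu$ if $\sigma>a$. For $p,r\ge1$ these are the distribution derivatives.
\end{lemma}

\begin{proof}
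(i) We have $S_ku\to0$ pointwise in $\Omega\times I$. By \eqref{bk}, applied to translates, $\sum\Phi_ku(\cdot,t)$ converges in $L_p$ uniformly in $t$. So the sum is continuous in $t$, which gives the claim on $r_0$. For $y\in\Gamma$, $x\in\Omega\cap B(y,2^{-i})$ and $t\in I$,
\[
 S_iu(y,t)=\sum_{k\le i}\big(\Phi_ku(y,t)-\Phi_ku(x,t)\big)-\sum_{k>i}\Phi_ku(x,t).
\]
Take the $p$-mean in $x$ and then the quasi-norm in $L_{\vec p}(\Gamma\times I)$. By \eqref{geo}--\eqref{res} the terms are at most $c2^{k-i}2^{-k\sigma}$ and $c2^{(i-k)\kappa/p}2^{-k\sigma}$, respectively. Hence $S_iu\to0$ there.

(ii) The difference quotients in $t$ of $\Phi_ku$ are $O(2^{k(a-\sigma)})$ in $L_{\vec p}(\Gamma\times\R)$, uniformly in the step: use \eqref{peetre} for steps below $2^{-ka}$, and the quasi-triangle inequality otherwise. So one may pass to the limit termwise. The same argument applies to $r_0$.
\end{proof}

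\subsection{The Trace at the Flat Boundary}
For $s>0$ let $\BB^s_{p,r}(\Rn)$ be the space of sums $g=\sum g_k$ in $L_p$, where $g_k$ has spectrum in $\{|\xi|\le2^{k+1}\}$, with the quasi-norm $\inf\nrm{2^{ks}g_k}{\ell_r(L_p)}$. It is well known that $\BB^s_{p,r}=B^s_{p,r}$ for $s>n(1/p-1)_+$. By $\BB^s_{p,r}(\Omega)$ we denote the space of restrictions. The construction in \cite{JS08} gives the following.

\begin{proposition}\label{flat}
For $s>a(L-1)+a/r$ the map $(r_l)_{l<L}\colon\overline F^s\to\prod_{l<L}\BB^{s-al-a/r}_{p,r}(\Omega)$ is bounded and has a bounded right-inverse.
\end{proposition}

Here and below a right-inverse is linear only when this is stated.

\begin{proof}
Boundedness follows from \eqref{bk}. Let $\sum_kg_{l,k}$ be a nearly optimal representation of an extension of the $l$th datum. Choose Schwartz functions $\eta_l$ with spectrum in $[1,2]$ and $\eta_l^{(j)}(0)=\delta_{jl}$ for $j,l<L$. Lemmas~\ref{crit} and~\ref{time} apply to
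\[
 w_k=\sum_l2^{-kal}\eta_l(2^{ka}t)g_{l,k}(x),\qquad G_k=\sum_l2^{-kal}g_{l,k}^*(x)(1+2^k|t|^{1/a})^{-R}.
\]
The traces of $\sum w_k$ may be taken termwise, and they are the given data.
\end{proof}

This right-inverse can be taken linear if $s-a(L-1)-a/r>n(1/p-1)_+$ and $\Omega$ has bounded linear extension operators for the Besov spaces involved. By \cite{Ryc99} bounded Lipschitz domains have such operators.

\subsection{The Trace at the Lateral Boundary}

\begin{theorem}\label{lateral}
For $\sigma>M-1$ the map $\gamma_M\colon\overline F^s\to\FF^\sigma_M(\Gamma\times I)$ is bounded and has a bounded right-inverse. This can be chosen linear if $\sigma-(M-1)>\sigma_1$ and either $M>\sigma$ or $d>n-1$.
\end{theorem}

\begin{proof}
Let $u\in F^s$ and $\lambda_Q=u_k^*(z_Q)$. For $Q\in\cq_k$, $k\ge1$, let $P_Q$ consist of the terms of weight $\le\sigma$ in the Taylor series of $S_ku$ at $z_Q$. Let $\sigma+\delta$ be the least weight exceeding $\sigma$. For $i\le k$ and $\langle\beta\rangle>\sigma$ we have
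$2^{-k\langle\beta\rangle}|\partial^\beta\Phi_iu|\le c2^{-(k-i)(\sigma+\delta)}u_i^*$. So Taylor's formula gives
\[
 |S_ku-P_Q|_Q\le c\sum_{h\le0}2^{-|h|(\sigma+\delta)}(A_h\lambda)_Q .
\]
This is also true for $k=0$, and with $Q^*$ replaced by any fixed dilate. As $|\Phi_ku|_Q\le c\lambda_Q$, the differences $P_Q-P_{Q'}$ of adjacent cells are controlled by these quantities at $Q$ and $Q'$. Covering $Q^*\cap(\Gamma\times I)$ by cells of level $k+h$, we find moreover
\[
 [\gamma_Mu-S_ku]_Q^\vartheta\le c\sum_{h\ge1}\big(2^{h(M-1)}(A_h\lambda)_Q\big)^\vartheta .
\]
Now Lemma~\ref{avg}, \eqref{theta} and Lemma~\ref{syn}(i) yield $\|e\|_\sigma\le c\nrm{u}{F^s}$.

Conversely, let $\varphi$ have a field with $\|e\|_\sigma<\infty$. Set $V_k=\sum_{Q\in\cq_k}\theta_QP_Q$, so that $V_0=0$. Let $v_Q=0$ on $\cq_0$, and
\[
 v_Q=\theta_Q\sum_{Q'\in\cq_{k-1}}\theta_{Q'}(P_Q-P_{Q'})\qquad(Q\in\cq_k,\ k\ge1).
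\]
Then $|v_Q|_Q\le ce_Q$, so $u=\ce(v_Q)$ has $\nrm{u}{F^s}\le c\|e\|_\sigma$. Near $\Gamma\times I$ the terms of level $k$ add up to $V_k-V_{k-1}$. Since the series converges in $F^{s'}$ for all $s'<s$, it follows that $\gamma\partial^\alpha u=\lim\partial^\alpha V_k$ in $L_{\vec p}(\Gamma\times I)$ for $|\alpha|<M$.

On the other hand $[\varphi-V_k]_Q\le ce_Q$. With $\tau=\min(\vartheta,p,r)$, H\"older's inequality shows that $\varphi_\alpha-\partial^\alpha V_k$ is $O(2^{-k(\sigma-|\alpha|)})$ in $L_\tau$ over bounded subsets of $\Gamma\times I$. Hence $\gamma_Mu=\varphi$. As $u$ is linear in the field, the last claim follows from Proposition~\ref{best}.
\end{proof}

\begin{remark}\label{smooth}
By the theorem, $\FF^\sigma_M$ depends neither on the cells nor on $\vartheta$, and the range of $\gamma_M$ does not depend on $q$. In case (c), with $\sigma>\sigma_1$, we may take $q=1$ in \cite[Thm.~6.8]{JHS15} to get $\FF^\sigma_1=\overline F^{\sigma,a''}_{p'',p}(\Gamma\times I)$. The operator $K_\gamma$ given there is then a linear right-inverse for every $q$.
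\end{remark}

\subsection{The Traces at the Corner}
\subsubsection{Preliminaries}
For functions $\phi$ on $\Gamma\times I$ and $g$ on $\Omega$ we set
\[
 C(\phi,g)=\bigg(\int_0^1\Big(t^{-n/a}\int_\Gamma\int_{\Omega\cap B(y,t^{1/a})}|\phi(y,t)-g(x)|^p\,dx\,d\mu(y)\Big)^{r/p}\frac{dt}t\bigg)^{1/r}.
\]
By \eqref{geo}, $C(\phi,0)^r\sim\int_0^1\nrm{\phi(\cdot,t)}{L_p(\Gamma)}^r\,dt/t$. We also write
\[
 s_0=\frac\kappa p+\frac ar,\qquad \eps_{\alpha,l}=s-|\alpha|-al-s_0 .
\]

\begin{proposition}\label{nec}
For $w\in F^{s_0}$ let $\overline w(y,t)=S_iw(y,0)$ when $2^{-(i+1)a}<t\le2^{-ia}$. Then
\[
 C(\gamma w-\overline w,0)+C(\overline w,r_0w)\le c\nrm{w}{F^{s_0}}.
\]
In particular $C(\gamma w,r_0w)\le c\nrm{w}{F^{s_0}}$.
\end{proposition}

\begin{proof}
Let $b_k$ be as in \eqref{bk} for $w$ and $s_0$, so that $\nrm{w_k^*(\cdot,0)}{L_p(\Gamma)}\le cb_k$. For $t$ in the $i$th interval,
\begin{align*}
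 \gamma w(y,t)-\overline w(y,t)&=\sum_{k\le i}\big(\Phi_kw(y,t)-\Phi_kw(y,0)\big)+\sum_{k>i}\Phi_kw(y,t),\\
 r_0w(x)-\overline w(y,t)&=\sum_{k\le i}\big(\Phi_kw(x,0)-\Phi_kw(y,0)\big)+\sum_{k>i}\Phi_kw(x,0).
\end{align*}
We estimate the terms in the inner $L_p$-quasi-norm of $C$. Those with $k\le i$ are at most $c2^{-(i-k)\min(1,a)}b_k$, by the mean value theorem. Those with $k>i$ in the second line are at most $c2^{-(k-i)\kappa/p}b_k$, by \eqref{fub}. All the intervals have the same measure for $dt/t$, so these terms contribute at most $c\nrm{b_k}{\ell_r}$.

By \eqref{res} each remaining term is at most $c2^{-ka/r}W(t)$, where $W(t)=\nrm{\sup_k2^{ks_0}w_k^*(\cdot,t)}{L_p}$. Their sum is at most $ct^{1/r}W(t)$, and $\nrm{W}{L_r}\le c\nrm{w}{F^{s_0}}$.
\end{proof}

\begin{remark}\label{cornertrace}
If $w\in F^{s_0+\eps}$, $\eps>0$, then $S_iw(\cdot,0)$ converges in $L_p(\Gamma)$, at the rate $2^{-i\eps}$, to a \emph{corner trace} $w^c$. This may replace $\overline w$ in the proposition. Since $\int_0^1dt/t=\infty$, the function $w^c$ is determined by either of $\gamma w$ and $r_0w$. For two such functions, $C(\gamma w_1,r_0w_2)$ is finite if and only if $w_1^c=w_2^c$, and it is then bounded by their quasi-norms. So for $\eps_{\alpha,l}>0$, condition \eqref{intro} is the usual equality at the corner.
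\end{remark}

The next decomposition is the key to sufficiency.

\begin{proposition}\label{glue}
Let $\sigma>M-1$, $L\ge1$, and assume \eqref{abc}. Let $f\in F^s$ satisfy
\[
 B:=\nrm{f}{F^s}+\sum C(\gamma\partial^\alpha\partial_t^lf,0)<\infty,
\]
with summation over $|\alpha|<M$, $l<L$ such that $\eps_{\alpha,l}\ge0$. Then there are $v_Q\in C_0^\infty(Q^*)$, depending linearly on $f$, such that $\|(|v_Q|_Q)\|_\sigma\le c_NB$ for every $N$, and
\[
 \partial_t^lv_Q(\cdot,0)=0\quad(l<L),\qquad \sum_k\sum_{Q\in\cq_k}\gamma_Mv_Q=\gamma_Mf\quad\text{in }L_{\vec p}(\Gamma\times I).
\]
If $aL>\sigma-a/r$, one can moreover obtain that $v_Q=0$ for $t\le0$.
\end{proposition}

\begin{proof}
Let $b_k$ be as in \eqref{bk} for $f$, and set $g_{k,l}=\partial_t^lS_kf(\cdot,0)$.

\emph{Step 1.} We claim that for all $|\alpha|<M$ and $l<L$,
\begin{equation}\label{hardy}
 \nrm{2^{k\eps_{\alpha,l}}\partial^\alpha g_{k,l}}{\ell_r(L_p(\Gamma))}\le cB .
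\end{equation}
Indeed, $\partial^\alpha g_{k,l}$ is the $k$th partial sum of a series whose $i$th term is at most $c2^{-i\eps_{\alpha,l}}b_i$ in $L_p(\Gamma)$. This gives \eqref{hardy} for $\eps_{\alpha,l}<0$.

If $\eps_{\alpha,l}\ge0$, Proposition~\ref{nec} applies to $w=\partial^\alpha\partial_t^lf$ and shows that $C(\overline w,0)\le cB$. That is, $\nrm{\partial^\alpha g_{k,l}}{\ell_r(L_p(\Gamma))}\le cB$, which is the claim for $\eps_{\alpha,l}=0$. For $\eps_{\alpha,l}>0$ it shows that the series has sum $0$. Then $-\partial^\alpha g_{k,l}$ is the sum of the terms with $i>k$, and \eqref{hardy} follows.

\emph{Step 2.} Assume (a) or (b). For $y\in Y_k$ let $B_y=B(y,4\cdot2^{-k})$ and
\[
 m_{k,l,y}=\max_{|\alpha|\le N}2^{-k|\alpha|}\sup_{B_y}|\partial^\alpha g_{k,l}| .
\]
Write $g_{k,l}$ as its Taylor polynomial at $y$ of degree $\le\eps_{0,l}$ (zero if $\eps_{0,l}<0$) plus a remainder. Measured in the same way, the remainder is for some $\delta>0$ at most a constant times
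\[
 m'_{k,l,y}=\sum_{i\le k}2^{-(k-i)(\eps_{0,l}+\delta)}2^{ial}f_i^*(y,0).
\]
Since $\eps_{0,l}\le\sigma-a/r$, Lemma~\ref{remez} applies to the polynomial. Therefore
\begin{equation}\label{mkl}
 m_{k,l,y}\le c\sum_{|\alpha|<M}2^{-k|\alpha|}\Big(2^{kd}\int_{B_y}|\partial^\alpha g_{k,l}|^pd\mu\Big)^{1/p}+c\,m'_{k,l,y}.
\end{equation}
For $i\le k$ we have $2^{-kd/p}\nrm{f_i^*(y,0)}{\ell_p(Y_k)}\le c2^{-i(\sigma-a/r)}b_i$, by \eqref{res}. Together with \eqref{hardy} this yields
\begin{equation}\label{msum}
 \nrm{2^{k(\sigma-a/r-d/p)}\,2^{-kal}m_{k,l,y}}{\ell_r(\ell_p(Y_k))}\le cB .
\end{equation}

\emph{Step 3.} Take $\chi\in C_0^\infty(\R)$ equal to $1$ near $0$. Set $\pi_{-1}=0$ and
\[
 \pi_k=\chi(2^{ka}t)\sum_{l<L}g_{k,l}(x)\frac{t^l}{l!},\qquad
 v_Q=\theta_Q(\Phi_kf-\pi_k+\pi_{k-1})\quad(Q\in\cq_k).
\]
Then $v_Q$ vanishes to order $L$ at $t=0$. We have $|\pi_k|_Q\le c\sum_l2^{-kal}m_{k,l,y}$, and $|\pi_k|_Q=0$ unless $t_Q\le c2^{-ka}$. Hence \eqref{msum} and Lemma~\ref{time} give $\|(|\pi_k|_Q)\|_\sigma\le cB$.

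The same holds for $\pi_{k-1}$, because each ball $B_y$ lies in one of the preceding level. The term $\Phi_kf$ is covered by Lemma~\ref{syn}(i). Near $\Gamma\times I$ the $v_Q$ of levels $\le k$ add up to $S_kf-\pi_k$. As $\partial^\alpha\pi_k=O(2^{-k(\sigma-|\alpha|)})$ in $L_{\vec p}(\Gamma\times I)$, the series of jets has the sum $\gamma_Mf$.

If $aL>\sigma-a/r$, we use $\pi_k'=\chi(2^{ka}t)S_kf$ instead of $\pi_k$. Taylor's formula in $t$ gives
\[
 |\pi_k'-\pi_k|_Q\le c\sum_{i\le k}2^{-(k-i)aL}f_i^*(y,0),
\]
which is estimated like $m'_{k,0,y}$. The new $v_Q$ vanish near $t=0$, so they may be redefined as $0$ for $t\le0$.

\emph{Step 4.} In case (c), write the points of a collar as $y+\zeta\mathbf n(y)$, with $\mathbf n$ the unit normal. Let
\[
 \Theta g=\eta(\zeta)\sum_{j<M}\partial_{\mathbf n}^jg(y)\frac{\zeta^j}{j!},
\]
where the cut-off function $\eta$ equals $1$ near $0$. This operator acts only in $x$ and preserves $\gamma_M$. Moreover $|\partial^\beta\Theta\Phi_if|\le c2^{i\langle\beta\rangle}f_i^*$ within distance $4\cdot2^{-i}$ of $\Gamma$.

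Now replace $\Phi_if$ by $\Theta\Phi_if$ throughout. Only \eqref{mkl} needs a new proof, and it is trivial for bounded $k$. For large $k$, take the Taylor polynomial in local collar coordinates. It has degree $<M$ in $\zeta$. Such a polynomial vanishes if its jet on $\{\zeta=0\}$ does, so the inequality of Lemma~\ref{remez} holds for it by scaling and equivalence of quasi-norms.
\end{proof}

\subsubsection{The Theorem}
Let $L,M\ge1$, $\sigma>M-1$ and $s>a(L-1)+a/r$. Denote by $Z$ the set of
\[
 ((h_l)_{l<L},\varphi)\in X:=\prod_{l<L}\BB^{s-al-a/r}_{p,r}(\Omega)\times\FF^\sigma_M(\Gamma\times I)
\]
for which $C(D_t^l\varphi_\alpha,D^\alpha h_l)<\infty$ whenever $|\alpha|<M$, $l<L$ and $\eps_{\alpha,l}\ge0$. The derivatives exist by Proposition~\ref{flat}, Theorem~\ref{lateral} and Lemma~\ref{local}. The quasi-norm of $Z$ is that of $X$ plus these quantities.

\begin{theorem}\label{main}
The operator $\mathcal Tu=((r_lu)_{l<L},\gamma_Mu)$ is bounded $\overline F^s\to Z$. Under any of the conditions in \eqref{abc} it is a \emph{surjection} with a bounded right-inverse. This can be chosen linear whenever $(r_l)_{l<L}$ and $\gamma_M$ have bounded linear right-inverses.
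\end{theorem}

\begin{proof}
Boundedness follows by applying Proposition~\ref{nec} to extensions of $\partial^\alpha\partial_t^lu$, in view of Lemma~\ref{local}.

Given data in $Z$, choose $w,v\in F^s$ with $r_lw=h_l$ and $\gamma_Mv=\varphi$, with bounds on their quasi-norms. For $f=v-w$ and $\eps_{\alpha,l}\ge0$,
\[
 C(\gamma\partial^\alpha\partial_t^lf,0)\le c\,C(D_t^l\varphi_\alpha,D^\alpha h_l)+c\,C(\gamma\partial^\alpha\partial_t^lw,r_0\partial^\alpha\partial_t^lw).
\]
So $B$ in Proposition~\ref{glue} is bounded by the quasi-norm of the data. With the $v_Q$ obtained there, let $u=w+\ce(v_Q)$. The corrections $v_Q'$ vanish near $\Gamma\times\R$, and also to order $L$ at $t=0$. Taking traces termwise, we get $r_lu=h_l$ and $\gamma_Mu=\gamma_Mw+\gamma_Mf=\varphi$.

Finally, $u$ is linear in $(v,w)$. In the last statement the right-inverses are understood to take values in $F^s$, as do those in Proposition~\ref{flat}, Theorem~\ref{lateral} and Remark~\ref{smooth} before restriction.
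\end{proof}

\subsubsection{Sharpness}
We first show that the integrals cannot be avoided.

\begin{proposition}
Assume \eqref{abc}. If $\eps_{\alpha,l}\ne0$ for all $|\alpha|<M$, $l<L$, then the range of $\mathcal T$ is closed in $X$. If $\eps_{0,l}=0$ for some $l<L$, it is not closed.
\end{proposition}

\begin{proof}
The first claim follows from Remark~\ref{cornertrace}. For the second, take $\theta\in C_0^\infty(\Rn)$ with $\theta|_\Gamma\ne0$, and let $\varphi^m$ be the jet of $\theta(x)t^l(1-\chi(2^{ma}t))$. Together with zero initial data it belongs to $Z$, as it vanishes near $t=0$.

Decompose its two terms by the $\theta_Q$ of levels $0$ and $m$, respectively. Since $\sigma=al+a/r$, Lemma~\ref{syn} and Theorem~\ref{lateral} show that $\varphi^m$ is bounded in $\FF^\sigma_M$. But $C(D_t^l\varphi^m_0,0)\ge cm^{1/r}$ for large $m$. Now $X$ is complete, being a product of quotients of $F^s$. If the range were closed, this would contradict the open mapping theorem.
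\end{proof}

Secondly, (a) is the exact condition for the theorem to hold on all Lipschitz domains.

\begin{proposition}\label{counter}
Let $p,r\ge1$, $d=n-1$ and $1\le M\le\sigma-a/r$. There is a Lipschitz function $\psi\in C^1(\R)$ such that $\mathcal T(\overline F^s)\ne Z$ for $\Omega=\{x_n>\psi(x_1)\}$.
\end{proposition}

\begin{proof}
Let $\sigma'=\sigma-M+1$ and choose $\omega$ with $\sigma'-a/r<\omega<\sigma'$; then $\omega>1$. Set
\[
 \nu_m=2^{m!},\qquad \psi_m=\sum_{j=1}^m\nu_j^{-\omega}\cos\nu_jx_1,\qquad\psi_0=0,\qquad\psi=\lim\psi_m .
\]
Take $\theta$ as above, and $\eta\in C_0^\infty(\R)$ equal to $1$ on a large interval around $0$. Define
\[
 h_0=\theta x_n^M+\theta\sum_{m\ge1}\big((x_n-\psi_m)^M-(x_n-\psi_{m-1})^M\big)\eta(\nu_m(x_n-\psi_m)).
\]
The $m$th term has support of measure $O(1/\nu_m)$, and its derivatives of order $j$ are $O(\nu_m^{j-\omega-M+1})$. By interpolation its norm in $B^{s-a/r+\delta}_{p,r}$ is $O(\nu_m^{\sigma'-a/r+\delta-\omega})$. So the series converges in this space for small $\delta>0$.

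The partial sums equal $\theta(x_n-\psi_m)^M$ near $\Gamma$. Hence the corner trace of $\partial^\alpha h_0$ is $0$ for $|\alpha|<M$, whereas that of $\partial_n^Mh_0$ is $M!\,\theta$. By Remark~\ref{cornertrace}, the datum $h_0$, with all other data zero, belongs to $Z$, and
\begin{equation}\label{infinite}
 C(0,\partial_n^Mh_0)=\infty .
\end{equation}

Suppose that $u\in F^s$ has these data. Set $w=\partial_n^{M-1}u$ and $w_k=\Phi_kw$, and let $\phi\in C_0^\infty(\R^{n-1}\times I)$. By \eqref{res}, $w_k^*$ is $O(2^{-k\sigma'})$ in $L_{\vec p}$, uniformly over graphs with bounded Lipschitz constants. Integrating by parts $K>2\sigma'$ times in $x_1$, we get
\[
 \Big|\int w_k(x',\psi_{m-1},t)\,\phi\cos\nu_mx_1\,dx'dt\Big|\le c2^{-k\sigma'}\min\Big(1,\frac{2^k+\nu_{m-1}}{\nu_m}\Big)^K .
\]
The sum of these bounds over $k$ is $O(\nu_m^{-\sigma'})$. Since $\gamma w=0$, it follows that
\[
 \sum_k\int\nu_m^\omega\big(w_k(x',\psi,t)-w_k(x',\psi_{m-1},t)\big)\phi\cos\nu_mx_1\,dx'dt\to0\quad\text{for } m\to\infty .
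\]
Here $\nu_m^\omega(\psi-\psi_{m-1})=\cos\nu_mx_1+o(1)$ uniformly. So the $k$th term is bounded by $c2^{-k(\sigma'-1)}$, and by the Riemann--Lebesgue lemma it tends to $\frac12\int\phi\,\gamma\partial_nw_k$. Therefore $\gamma\partial_n^Mu=0$ on $\Gamma\times I$. As $\partial_n^Mu\in F^{s_0}$, Proposition~\ref{nec} contradicts \eqref{infinite}.
\end{proof}

\subsection{Applications}
Let $\Omega$ be bounded and $C^\infty$, and let $a=2$. We consider
\begin{equation}\label{ibvp}
 \partial_tu-\Delta u=g\ \text{ in }\Omega\times I,\qquad\gamma u=\varphi,\qquad r_0u=h_0,
\end{equation}
under the assumptions
\begin{equation}\label{range}
 s>\frac1p+(n-1)\Big(\frac1p-1\Big)_++2\Big(\frac1{\min(p,r)}-1\Big)_+,\qquad s>\frac2r+n\Big(\frac1p-1\Big)_+ .
\end{equation}
These are the conditions of \cite[Thm.~6.12]{JHS15} with $q$ left out; the first says that $\sigma>\sigma_1$. For $l\ge1$ with $2l\le s-1/p-2/r$ we set recursively $h_l=\sum_jD_j^2h_{l-1}+r_{l-1}g$.

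\begin{theorem}\label{heat}
Assume \eqref{range}. Problem \eqref{ibvp} has a solution $u\in\overline F^s$ if and only if
\[
 g\in\overline F^{s-2},\qquad\varphi\in\overline F^{s-1/p,a''}_{p'',p}(\Gamma\times I),\qquad h_0\in\overline B^{s-2/r}_{p,r}(\Omega),
\]
and $C(D_t^l\varphi,h_l)<\infty$ for all integers $l\ge0$ with $2l\le s-1/p-2/r$. The solution is unique, and its quasi-norm is equivalent to the sum of those of the data and these quantities.
\end{theorem}

\begin{proof}
If $v\in\overline F^s$ satisfies the differential equation and $r_0v=h_0$, then Lemma~\ref{local} and induction give $r_lv=h_l$. So necessity follows from Theorem~\ref{main} and Remark~\ref{smooth}.

\emph{Step 1: reduction.} Let $G\in F^{s-2}$ extend $g$, and let $\chi_1\in C_0^\infty(]-1,2[)$ equal $1$ near $\overline I$. The multiplier $(1+\partial_t-\Delta)^{-1}$ maps $F^{s-2}$ to $F^s$, by \eqref{peetre}. Hence
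\[
 v_1=\chi_1e^t(1+\partial_t-\Delta)^{-1}(\chi_1e^{-t}G)
\]
lies in $F^s$ and solves the differential equation. Let $U\in B^{s-2/r}_{p,r}(\Rn)$ extend $h_0-r_0v_1$, with dyadic blocks $U_k$. Take $\zeta\in C^\infty(\R)$ with $\zeta=1$ on $[0,\infty[$ and $\zeta=0$ on $]-\infty,-1]$, and set
\[
 v_2=\sum_k\chi_1(t)\zeta(4^kt)e^{t\Delta}U_k .
\]
Lemma~\ref{crit} applies with $G_k=U_k^*(x)(1+2^k|t|^{1/2})^{-R}$, so $v_2\in F^s$ by Lemma~\ref{time}. Thus $v=v_1+v_2$ solves the differential equation and has $r_0v=h_0$.

Choose $f\in F^s$ with $\gamma f=\varphi-\gamma v$, and $L\ge1$ with $2L>\sigma-2/r$. As in the proof of Theorem~\ref{main}, Proposition~\ref{glue} applies to $f$ with $M=1$. So $\varphi-\gamma v=\sum v_Q$ on $\Gamma\times I$, where $v_Q=0$ for $t\le0$. Let $\lambda_Q$ be $|v_Q|_Q$ formed with $2N+2$ derivatives; then $\|\lambda\|_\sigma$ is bounded by the data.

\emph{Step 2: the boundary data.} For $Q\in\cq_k$ let $w_Q\in C^\infty(\overline\Omega\times\R)$ be the caloric function that vanishes for $t\le0$ and equals $v_Q$ on $\Gamma\times\R$. We claim that for $t\le2$ and $|\beta|\le N$,
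\begin{equation}\label{decay}
 |\partial^\beta w_Q(z)|\le c\lambda_Q2^{k\langle\beta\rangle}(1+2^k|z-z_Q|_a)^{-n-1-\langle\beta\rangle}.
\end{equation}
For bounded times, the Poisson kernel is at most $ct^{-(n+1)/2}e^{-c'|x-y|^2/t}\le c|(x-y,t)|_a^{-n-1}$, cf.\ \cite[Ch.~IV, \S16]{LSU68}. The support of $v_Q$ in $\Gamma\times\R$ has measure $O(2^{-k(n+1)})$. Together with the maximum principle this gives \eqref{decay} for $\beta=0$. The general case follows from the local interior and boundary Schauder estimates \cite[Ch.~IV, \S10]{LSU68}, rescaled to cylinders around $z$ whose radius is a small multiple of $2^{-k}+|z-z_Q|_a$. We extend $w_Q$ across $\Gamma$ by a reflection of order $N$ along the normals, cut off in a collar. This preserves \eqref{decay}.

Let $\xi\in C_0^\infty(\{|z|_a<1/2\})$ equal $1$ near $0$. Set $\xi_{Q,i}=\xi(2^{i\vec a}(z-z_Q))$ for $1\le i\le k$, and $\xi_{Q,0}=1$, $\xi_{Q,k+1}=0$. Define
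\[
 W_i=\sum_{k\ge i}\sum_{Q\in\cq_k}(\xi_{Q,i}-\xi_{Q,i+1})w_Q .
\]
By \eqref{decay}, $\partial^\beta$ of the general term is at most $c\lambda_Q2^{-(k-i)(n+1)}2^{i\langle\beta\rangle}$. Here $n+1=d+a$, so with $\vartheta=1$,
\[
 |\theta_{Q'}W_i|_{Q'}\le c\sum_{h\ge0}(A_h\lambda)_{Q'}\qquad(Q'\in\cq_i,\ i\ge1).
\]
Similarly the $C^N$-norm of $\chi_1W_0$ is bounded by the sum of the right-hand sides over $Q'\in\cq_0$. Since $\sigma>\sigma_1$, Lemmas~\ref{avg} and~\ref{syn} show that
\[
 w=\chi_1W_0+\ce\big((\theta_{Q'}W_i)_{Q'\in\cq_i,\,i\ge1}\big)
\]
satisfies $\nrm{w}{F^s}\le c\|\lambda\|_\sigma$. We choose the holes outside $\overline\Omega$, as is possible for a smooth domain. Then $w=\sum w_Q$ in $\Omega\times I$ whenever only finitely many $v_Q$ are non-zero.

The same estimate holds for $s'$ slightly below $s$. So in general $w$ is the limit in $\overline F^{s'}$ of the partial sums of $\sum_k\sum_{\cq_k}w_Q$. Hence $w$ is caloric, $r_0w=0$ and $\gamma w=\varphi-\gamma v$. Thus $u=v+w$ solves \eqref{ibvp}, with the asserted bound.

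\emph{Step 3: uniqueness.} Let $u\in\overline F^s$ have zero data. By \eqref{range} and \cite[Thms.~2.1, 2.4]{JS08}, $u$ is continuous in $t$ with values in $L_1(\Omega)$, and in boundary charts it is continuous in the normal variable with values in $L_{1,\mathrm{loc}}$. With $\varrho(x)=\dist(x,\Gamma)$ we therefore have
\begin{equation}\label{small}
 \nrm{u(\cdot,t)}{L_1(\Omega)}\to0\ \ (t\to0),\qquad\frac1\delta\int_I\int_{\Omega\cap\{\varrho<2\delta\}}|u|\,dx\,dt\to0\ \ (\delta\to0).
\end{equation}
Given $\phi\in C_0^\infty(\Omega\times I)$, let $V$ be the smooth solution of $-\partial_tV-\Delta V=\phi$ that vanishes on $\Gamma\times I$ and near $t=1$. Test the equation for $u$ against $V\zeta(\varrho/\delta-2)\zeta(t/\delta'-2)$. Because $|V|\le c\varrho$, the terms with derivatives of the first cut-off function are $O(1/\delta)$. Letting $\delta'\to0$ and then $\delta\to0$, we get $\int u\phi=0$ from \eqref{small}. Hence $u=0$.
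\end{proof}

\begin{remark}
None of the conditions can be omitted, since the data $g=0$, $h_0=0$, $\varphi=t^l$ violate only the $l$th. For $p<1$ the conditions with
\[
 0\le s-\frac1p-\frac2r-2l\le(n-1)\Big(\frac1p-1\Big)
\]
do not occur in \cite[Thm.~6.12]{JHS15}. So whenever such an $l$ exists, the necessary conditions given there are not sufficient.
\end{remark}

\end{document}
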